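\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfeta}{{\boldsymbol\eta}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bphi}{{\boldsymbol\phi}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Eq}{\mathcal{E}^q}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short construction of global weak solutions to a 3D/3D compressible fluid-structure interaction problem with contact}
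\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a compressible viscous fluid coupled to a nonlinear viscoelastic body which may touch itself and the wall of the container. Kampschulte, Muha and Trifunovi\'c obtained global weak solutions with a pressure defect measure through several layers of approximation. We construct such solutions from one ordinary differential equation and one limit passage. The approximation is a Galerkin scheme whose basis depends on the current state and contains the test functions needed for compactness. It uses no contact penalization, artificial pressure, density diffusion or higher-order regularization, and it works for every adiabatic exponent $\gamma>3/2$. The defect measure is carried by the self-contact set. Under the earlier hypotheses we confine it to the relative boundary of that set if the body is of class $C^{1,\alpha}$ with $\alpha$ close enough to one. For rougher bodies we do so only on the closure of the fluid domain, which is the part treated by the earlier proof.
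\end{abstract}

\section{Introduction}
\subsection{Problem definition}
A viscoelastic body moves in a rigid container, and a barotropic viscous fluid fills the remaining space. The container $\Omega$ and the reference configuration $\Omega_S$ are bounded connected open subsets of $\R^3$ of class $C^1$. As in the paper of Kampschulte, Muha and Trifunovi\'c \cite{KMT}, we look for the deformation $\bfeta(t):\Omega_S\to\Omega$, the fluid density $\rho$ and the velocity $\vu$. A deformation determines the solid and the fluid domain,
\[
\Omega_S^\bfeta:=\operatorname{int}\bfeta(\overline{\Omega_S}),\qquad \Omega_F^\bfeta:=\Omega\setminus\bfeta(\overline{\Omega_S}).
\]
We write $Q_T:=(0,T)\times\Omega$, $Q_S:=(0,T)\times\Omega_S$ and $Q_F:=\{(t,x):0\le t\le T,\ x\in\Omega_F^\bfeta(t)\}$.

\subsubsection{Elastodynamics}
Fix $q>3$. Admissible deformations satisfy the Ciarlet--Ne\v cas condition \cite{CN}:
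\[
\Eq:=\Big\{\bfeta\in W^{2,q}(\Omega_S):\ \inf\det\nabla\bfeta>0,\quad |\bfeta(\Omega_S)|=\int_{\Omega_S}\det\nabla\bfeta,\quad \bfeta(\overline{\Omega_S})\subset\overline\Omega\Big\}.
\]
The body obeys
\[
\partial_t^2\bfeta+\cF=0\quad\text{in }Q_S,\qquad \cF:=DE(\bfeta)+D_2R(\bfeta,\partial_t\bfeta),
\]
where the energy $E$ and the dissipation $R$ have the following properties.
\begin{itemize}
\item[(E1)] $E:W^{2,q}(\Omega_S)\to\R\cup\{+\infty\}$ is bounded below and weakly lower semicontinuous. Its sublevel sets in $\Eq$ are bounded in $W^{2,q}$.
\item[(E2)] On each sublevel set of $E$, $\det\nabla\bfeta$ has a positive lower bound.
\item[(E3)] $E$ is Fr\'echet differentiable where it is finite. $DE$ is bounded on sublevel sets in $\Eq$, and $DE(\bfeta_k)\weak DE(\bfeta)$ if $\bfeta_k\to\bfeta$ in $W^{2,q}$ with bounded energy.
\item[(E4)] Let $\bfeta_k\weak\bfeta$ in $W^{2,q}$ with bounded energy. For $\psi\in C_c^\infty(\Omega_S;[0,1])$ put
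\[
M_k(\psi):=\langle DE(\bfeta_k)-DE(\bfeta),\psi(\bfeta_k-\bfeta)\rangle .
\]
Then $\liminf M_k(\psi)\ge0$. If $M_k(\psi)\to0$ for all such $\psi$, then $\langle DE(\bfeta_k),\bxi\circ\bfeta_k\rangle\to\langle DE(\bfeta),\bxi\circ\bfeta\rangle$ for every smooth vector field $\bxi$.
\item[(R1)] $R:W^{2,q}(\Omega_S)\times H^1(\Omega_S)\to\R$ is weakly lower semicontinuous. In its second argument it is $2$-homogeneous and Fr\'echet differentiable, and $D_2R$ is weakly continuous along sequences of bounded energy.
\item[(R2)] $\|\vb\|_{H^1}^2\le c(E_0)\big(\|\vb\|_{L^2}^2+R(\bfeta,\vb)\big)$ whenever $\bfeta\in\Eq$ and $E(\bfeta)\le E_0$.
\end{itemize}
Conditions (E1)--(E4) follow from those with the same names in \cite{KMT}. There (E4) ends with the stronger conclusion $\bfeta_k\to\bfeta$ in $W^{2,q}(\Omega_S)$, and we call that version (E4$^+$). Conditions (R1) and (R2) are those of \cite{KMT}, read as in \cite{BKS2,CGK}: the norms in (R2) are squared, and the continuity of $D_2R$ refers to weak convergence. The proof in \cite{KMT} needs the same reading.

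\subsubsection{Fluid equations}
In $Q_F$ the fluid satisfies
\[
\partial_t\rho+\Div(\rho\vu)=0,\qquad \partial_t(\rho\vu)+\Div(\rho\vu\otimes\vu)+\nabla\rho^\gamma=\Div\bS(\nabla\vu),
\]
with $\bS(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^\top-\frac23\Div\vu\,\mathbb I)+\zeta\Div\vu\,\mathbb I$ and $\mu,\zeta>0$.

\subsubsection{Coupling conditions}
Velocities agree and forces balance, both across the fluid-structure interface and at points of self-contact. Both materials stick to $\partial\Omega$. The initial values of $\bfeta$, $\partial_t\bfeta$, $\rho$, $\rho\vu$ are $\bfeta_0$, $\vv_0$, $\rho_0$, $\vm_0$, and they have finite energy:
\begin{equation}\label{data}
\bfeta_0\in\Eq,\quad E(\bfeta_0)<\infty,\quad \vv_0\in L^2(\Omega_S),\quad 0\le\rho_0\in L^\gamma(\Omega_F^{\bfeta_0}),\quad |\vm_0|^2/\rho_0\in L^1(\Omega_F^{\bfeta_0}).
\end{equation}
Here $\vm_0=0$ where $\rho_0=0$, and $0/0=0$. Contact at time zero is allowed.

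\subsection{Main results and literature review}
Let $N_\bfeta$ be the set of $y\in\partial\Omega_S$ such that $\bfeta(y)$ lies in $\Omega$ and has a second preimage in $\overline{\Omega_S}$. Let $\partial N_\bfeta$ be its boundary relative to $\partial\Omega_S$.

\begin{thm}\label{main}
Let $T>0$ and $\gamma>3/2$, and assume (E1)--(E4), (R1), (R2) and \eqref{data}. Then the problem has a weak solution with defect measure $\pi$ on $(0,T)$ in the sense of Definition \ref{weaksol}. The measure $\pi(t)$ is carried by the self-contact set $\bfeta(t,N_\bfeta(t))$. Its restriction to the closure of the fluid domain is carried by $\bfeta(t,\partial N_\bfeta(t))$.
\end{thm}

\begin{thm}\label{second}
In addition, let $\Omega_S$ be of class $C^{1,\alpha}$ with $\alpha>1-1/q$. Suppose that the approximate deformations in the proof of Theorem \ref{main} converge strongly in $W^{2,q}(\Omega_S)$ for a.e.\ $t$, as they do under (E4$^+$). Then the whole of $\pi(t)$ is carried by $\bfeta(t,\partial N_\bfeta(t))$.
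\end{thm}

The existence theorem \cite[Theorem 1.1]{KMT} assumes $C^{1,\alpha}$ domains, $\gamma>12/7$ and (E4$^+$), and it places $\pi$ on $\bfeta(\partial N_\bfeta)$. For $\alpha>1-1/q$ it is contained in the two theorems above. For smaller $\alpha$ our arguments fall short of it in one respect. They do not exclude a further part of $\pi$ in the interior of the self-contact set, left there by a collapsing layer of fluid. The proof in \cite[Section 7.2]{KMT} does not exclude this either. It examines the pressure only near the closure of the limiting fluid domain, and what it shows there is contained in Theorem \ref{main}.

\begin{rem}\label{rem:E4}
(1) We weakened (E4$^+$) because, read literally, it is incompatible with (E3). Let $E(\bfeta)<\infty$, and let $\bphi_k$ be unit vectors in $W^{2,q}$ whose supports shrink to a point of $\partial\Omega_S$. For small $\epsilon$ the sequence $\bfeta+\epsilon\bphi_k$ has bounded energy and converges weakly but not strongly. Yet $M_k(\psi)=0$ for each $\psi$ and large $k$. So the printed statement in \cite{KMT} is formally true for every $\alpha$. We do not count this as a proof, and we never use it. The same sequence shows that the model energy of \cite{KMT}, with leading term $|\nabla^2\bfeta|^q$, satisfies neither (E4$^+$) nor (E4).

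(2) Conditions (E1)--(E4) can be satisfied. With $A=\nabla\bfeta$ and $\Gamma=A^{-1}\nabla A$, consider the frame-indifferent energy
\[
E(\bfeta)=\int_{\Omega_S}|A^\top A-\mathbb I|^2+\frac1{\det A}+\frac1q|\Gamma|^q\qquad(+\infty\text{ unless }\inf\det A>0).
\]
The gradients of $\log|A|$ and $\log\det A$ are bounded by $C|\Gamma|$. By Morrey's inequality $|A|+1/\det A$ is therefore bounded on sublevel sets, and (E1)--(E3) follow. Moreover,
\[
M_k(\psi)=\int\psi\,(|\Gamma_k|^{q-2}\Gamma_k-|\Gamma|^{q-2}\Gamma):(\Gamma_k-\Gamma)+o(1).
\]
If this tends to zero for all $\psi$, then $\Gamma_k\to\Gamma$ in $L^q_{loc}$, so $|\Gamma_k|^{q-2}\Gamma_k\weak|\Gamma|^{q-2}\Gamma$ in $L^{q'}(\Omega_S)$. The variation of $\Gamma$ in the direction $\bxi\circ\bfeta$ is $A^{-1}\nabla^2\bxi(\bfeta)[A,A]$, which converges uniformly. This gives (E4).
\end{rem}

The closest earlier work is \cite{KMT}, from which we take the model and the notion of solution. Up to the first collision, weak solutions had been constructed by minimizing movements, in \cite{BKS1} for incompressible and in \cite{BKS2} for compressible fluids. Our use of a global velocity field and of the Minty property comes from \cite{BKS1}. Slip conditions are treated in \cite{CKS}, again up to the first collision. Contact of viscoelastic bodies without a fluid is treated in \cite{CGK}, and contact of rigid bodies in a compressible fluid in \cite{F03}. The restriction $\gamma>12/7$ comes from the pressure estimate at the interface and goes back to \cite{BS}.

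For the density we use the effective viscous flux of Lions \cite{Lions} and Feireisl's control of oscillations \cite{F01,FNP}, with full proofs. A Young measure form of the latter also appears in the preprint \cite{LZ}, which reaches $\gamma>9/8$ for a fluid alone in $\R^3$. A different construction without density diffusion, for a fluid on the torus and with five parameters, is given in \cite{CMZ}.

\subsection{The strategy of the proof}
Suppose that both materials are moved by the flow of one smooth vector field with compact support in $\Omega$. Then the continuity equation, the kinematic conditions and non-interpenetration hold automatically. This suggests a Galerkin method for the velocity alone, as in the Eulerian approach of \cite{Rou}. The obstacle is that compactness of $\rho$ and of $\bfeta$ is proved with test functions built from $\rho$ and $\bfeta$, and these do not lie in a fixed Galerkin space. We therefore put these test functions into the basis. The basis then depends on the state, but the energy balance stays exact.

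This replaces the four limit passages of \cite{KMT} by one. A single family of test functions gives the interior pressure estimate, the estimate at the interface and the effective flux identity.

Several ingredients are classical. The Lagrangian equations are treated as an ODE as in \cite{EM}. The kernels are of Bogovski\u\i's type \cite{Bog}, and Lemma \ref{lem:kappa} is an estimate of Beale--Kato--Majda type \cite{BKM}. State-dependent trial spaces with a regularized Gram matrix are known in numerical analysis \cite{FLLN}. Besides textbook results, we use only the renormalization lemma of DiPerna and Lions.

Section \ref{sec:weak} defines weak solutions, and Section \ref{sec:top} contains two geometric lemmas. Section \ref{sec:constr} constructs the approximations. Theorem \ref{main} is proved in Section \ref{sec:limit} and Theorem \ref{second} in Section \ref{sec:flat}.

\section{Weak solution}\label{sec:weak}
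We extend the density by zero outside the fluid, and the velocity by zero outside $\Omega$. Put $\theta:=\frac23\gamma-1>0$.

\begin{mydef}\label{weaksol}
A triple $(\bfeta,\rho,\vu)$ is a weak solution with defect measure $\pi\in L^\infty_{w^*}(0,T;\mathcal M^+(\Omega))$ if the following hold.
\begin{enumerate}
\item $\bfeta\in L^\infty(0,T;\Eq)\cap H^1(0,T;H^1(\Omega_S))$, $\bfeta(0)=\bfeta_0$ and $\vu\in L^2(0,T;H_0^1(\Omega))$. The functions $\partial_t\bfeta$, $\rho$, $\rho\vu$ are weakly continuous on $[0,T]$ with values in $L^2$, $L^\gamma$, $L^{2\gamma/(\gamma+1)}$ respectively, and $\rho|\vu|^2\in L^\infty(0,T;L^1)$. The density is nonnegative, vanishes outside $Q_F$, and lies in $L^{\gamma+\theta}$ on compact subsets of $Q_F$.
\item $\vu\circ\bfeta=\partial_t\bfeta$ a.e.\ in $Q_S$.
\item Let $b\in C[0,\infty)$ be bounded with $b(0)=0$, and let $B(z)=B(1)+\int_1^z b(s)s^{-2}ds$. For $\varphi\in C_c^\infty([0,T)\times\R^3)$,
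\begin{equation}\label{ren}
\int_{Q_F}\rho B(\rho)(\partial_t\varphi+\vu\cdot\nabla\varphi)-b(\rho)\,\varphi\Div\vu=-\int_\Omega\rho_0B(\rho_0)\varphi(0).
\end{equation}
\item For $\bxi\in C_c^\infty([0,T)\times\Omega)$ and $\bphi=\bxi\circ\bfeta$,
\begin{multline}\label{mom}
\int_{Q_F}\rho\vu\cdot\partial_t\bxi+\big(\rho\vu\otimes\vu+\rho^\gamma\mathbb I-\bS(\nabla\vu)\big):\nabla\bxi+\int_0^T\!\!\int_\Omega\Div\bxi\,d\pi(t)\,dt\\
+\int_{Q_S}\partial_t\bfeta\cdot\partial_t\bphi-\int_0^T\langle\cF,\bphi\rangle=-\int_\Omega\vm_0\cdot\bxi(0)-\int_{\Omega_S}\vv_0\cdot\bphi(0).
\end{multline}
\item For every $t\in(0,T]$, with $\rho|\vu|^2$ understood as $|\rho\vu|^2/\rho$,
\begin{multline}\label{energy}
\int_\Omega\Big(\frac{\rho|\vu|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)+\frac{\pi(t)(\Omega)}{\gamma-1}+\frac12\int_{\Omega_S}|\partial_t\bfeta(t)|^2+E(\bfeta(t))\\
+\int_0^t\Big(\int_{\Omega_F^\bfeta}\bS(\nabla\vu):\nabla\vu+2R(\bfeta,\partial_t\bfeta)\Big)
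\le\int_\Omega\Big(\frac{|\vm_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\Big)+\frac12\int_{\Omega_S}|\vv_0|^2+E(\bfeta_0).
\end{multline}
\end{enumerate}
\end{mydef}

\begin{rem}
Apart from the location of $\pi$, which we state in the theorems, this contains \cite[Definition 2.1]{KMT}, with the signs of the initial terms corrected. In particular, item 2 gives the kinematic conditions in the sense of traces. To see this, let $\vu^j\in C_c^\infty(\Omega)$ converge to $\vu(t)$ in $H^1$. Then $\vu^j\circ\bfeta\to\partial_t\bfeta$ in $H^1(\Omega_S)$, and a subsequence converges a.e.\ on $\partial\Omega_S$. So, outside a null set, the trace of $\partial_t\bfeta$ at $y$ depends only on $\bfeta(t,y)$. It vanishes if $\bfeta(t,y)\in\partial\Omega$, and on the interface it equals the trace of $\vu$.
\end{rem}

\section{Topological properties of the fluid and structure domains}\label{sec:top}
We extend deformations to $\R^3$ by a fixed bounded linear operator on $W^{2,q}$ whose values are supported in a fixed ball. Weak convergence in $W^{2,q}(\Omega_S)$ then implies convergence in $C^1(\R^3)$. We also fix a $C^1$ function $d$ near $\partial\Omega_S$ which has $\nabla d\ne0$ and is negative exactly on $\Omega_S$.

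Let $\inf\det\nabla\bfeta>0$. By the area formula, the Ciarlet--Ne\v cas condition says that almost every point has at most one preimage. Equivalently,
\begin{equation}\label{CN}
\int_{\Omega_S}h(\bfeta)\det\nabla\bfeta\le\int_{\R^3}h\qquad\text{for all }0\le h\in C_c(\R^3),
\end{equation}
and then the left side equals $\int_{\bfeta(\Omega_S)}h$. Since $\bfeta$ is open on $\Omega_S$, no point of $\bfeta(\Omega_S)$ then has a second preimage in $\overline{\Omega_S}$. Note also that $\bfeta(\partial\Omega_S)$ is a null set.

\begin{lem}\label{lem:cone}
Let $\bfeta\in\Eq$ and $x_0\in\Omega\setminus\bfeta(N_\bfeta)$. There are $\delta>0$ with $B_{2\delta}(x_0)\subset\Omega$ and $c\in\{\pm\frac12e_1,\pm\frac12e_2,\pm\frac12e_3\}$ such that, for all $\tilde\bfeta\in\Eq$ close to $\bfeta$ in $C^1(\R^3)$,
\[
x\in\Omega_F^{\tilde\bfeta}\cap B_\delta(x_0),\quad 0\le\tau\le\delta,\quad |h-c|\le\tfrac14\qquad\Longrightarrow\qquad x+\tau h\in\Omega_F^{\tilde\bfeta}.
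\]
\end{lem}
\begin{proof}
This is clear if $x_0\in\Omega_F^\bfeta$. Otherwise $x_0$ has exactly one preimage $y_0\in\overline{\Omega_S}$. Take a small ball $O$ around $y_0$, and then a small $\delta$. By the inverse function theorem, every $\tilde\bfeta$ close to $\bfeta$ maps $O$ diffeomorphically onto a set containing $B_{2\delta}(x_0)$, while $\tilde\bfeta(\overline{\Omega_S}\setminus O)$ misses this ball.

If $y_0\in\Omega_S$, we take $O\subset\Omega_S$, and the ball contains no fluid. If $y_0\in\partial\Omega_S$, the fluid part of the ball is $\{D>0\}$, where $D=d\circ(\tilde\bfeta|_O)^{-1}$. There $\nabla D$ is as close as we wish to $e:=\nabla\bfeta(y_0)^{-\top}\nabla d(y_0)\neq0$. One of the six vectors $c$ satisfies $c\cdot e\ge|e|/(2\sqrt3)>|e|/4$. Then $D$ increases in every direction $h$ with $|h-c|\le\frac14$.
\end{proof}

\begin{lem}\label{lem:flat}
Let $\bfeta\in\Eq$ and $x_0\in\bfeta(N_\bfeta)\setminus\bfeta(\partial N_\bfeta)$. Then $x_0\in\Omega_S^\bfeta$. Near $x_0$, the set $\bfeta(\partial\Omega_S)$ is the zero set of $D=d\circ\bfeta^{-1}$ for a local inverse $\bfeta^{-1}$.
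\end{lem}
\begin{proof}
The point $x_0$ has finitely many preimages $y_i$, at least two, and all lie in the relative interior of $N_\bfeta$. The local inverses define functions $D_i$ near $x_0$. The sets $\{D_i<0\}$ are pairwise disjoint, so any two of the vectors $\nabla D_i(x_0)$ point in opposite directions. Hence there are exactly two preimages. Every point of $\{D_1=0\}$ near $x_0$ has a second preimage on $\partial\Omega_S$, so it lies in $\{D_2=0\}$, and conversely. Thus the two zero sets coincide, and the body lies on both sides of them.
\end{proof}

\section{Construction of approximate solutions}\label{sec:constr}
\subsection{A Galerkin scheme with state-dependent basis}
\textbf{Kernels.} Fix a radial function $0\le\omega^0\in C_c^\infty(B_{1/4})$ with integral one. For $c\in\{0,\pm\frac12e_1,\pm\frac12e_2,\pm\frac12e_3\}$ put $\omega=\omega^0(\cdot-c)$ and $\omega_\tau=\tau^{-3}\omega(\cdot/\tau)$. For $0<\kappa<r<1$ let
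\[
K(x):=\int_\kappa^r x\,\omega_\tau(x)\,\frac{d\tau}\tau .
\]
This field is smooth and supported in $\{\tau h:0\le\tau\le r,\ |h-c|\le\frac14\}\subset B_r$. It is a gradient if $c=0$. With constants independent of $\kappa$ and $r$,
\begin{equation}\label{kernel}
\Div K=\omega_\kappa-\omega_r,\qquad |K(x)|+|x||\nabla K(x)|\le \frac C{|x|^{2}},\qquad \|\nabla K*f\|_{L^s}\le C_s\|f\|_{L^s}\quad(1<s<\infty).
\end{equation}
The identity follows from $\Div(x\omega_\tau)=-\tau\partial_\tau\omega_\tau$. The pointwise bounds hold because only $\tau\ge|x|$ contributes. The last bound is Mikhlin's theorem, since $\nabla K$ has the symbol $\int_\kappa^r\widehat G(\tau\,\cdot)\,d\tau/\tau$, where $G=\nabla(x\omega)\in C_c^\infty$ has mean zero.

We use the bounded, increasing, smooth Lipschitz functions
\[
T_k(z):=\frac{kz}{k+z},\qquad b_k(z):=(1+T_k(z))^\theta-1\qquad(z\ge0,\ k\in\mathbb N).
\]

\noindent\textbf{States.} Choose $0\le\rho_{0,n}\in C_c^\infty(\Omega_F^{\bfeta_0})$ with $\rho_{0,n}\to\rho_0$ in $L^\gamma$. Put $\vm_{0,n}:=\sqrt{\rho_{0,n}}\,\vm_0/\sqrt{\rho_0}$, so that $\vm_{0,n}\to\vm_0$ in $L^1$. A state is a pair $Z=(X,\bfeta)$, where $X$ will be the flow map of the fluid. It ranges over the open set
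\[
\mathcal U:=\{\min J>0,\ E(\bfeta)<\infty\}\subset\mathcal Z:=C^1(\overline\Omega;\R^3)\times W^{2,q}(\Omega_S;\R^3),\qquad J:=\det\nabla X .
\]
The kinetic energy is given by the form
\[
\big((X,\bfeta),(X',\bfeta')\big)_n:=\int_\Omega\rho_{0,n}X\cdot X'+\int_{\Omega_S}\bfeta\cdot\bfeta'.
\]

\noindent\textbf{Modes.} Let $Y:=W^{2,q}(\Omega_S)\cap H_0^1(\Omega_S)$. A mode assigns to each state a field $\vw\in C_c^\infty(\Omega)$ and a field $\vs\in Y$. It moves the state with the velocity
\[
W(Z):=(\vw\circ X,\ \vw\circ\bfeta+\vs).
\]
We use three countable families of modes.
\begin{itemize}
\item[(M1)] $\vw=\bxi$ and $\vs=0$. Here $\bxi$ runs through a countable $C^2$-dense subset of $C_c^\infty(\Omega;\R^3)$.
\item[(M2)] $\vw=0$, and $\vs=\bphi$ or $\vs=\psi\bfeta$. Here $\bphi$ runs through a countable dense subset of $Y$, and $\psi$ through a countable $C^2$-dense subset of $C_c^\infty(\Omega_S;[0,1])$.
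\item[(M3)] $\vs=0$ and
\[
\vw(x)=\int_\Omega K(x-X(y))\,\varphi(X(y))\,b\Big(\frac{\rho_{0,n}(y)}{J(y)}\Big)J(y)\,dy .
\]
Here $b$ is any of the $T_k$ or $b_k$, and $c$ is any of the seven vectors above. For each pair of concentric rational balls $O\Subset O'\Subset\Omega$ we take one cut-off $\varphi\in C_c^\infty(O';[0,1])$ with $\varphi=1$ on $O$. The radius $r<1$ is any rational number with $\supp\varphi+\overline{B_r}\subset\Omega$.
\end{itemize}
Enumerate the modes as $W_1,W_2,\dots$, in an order which does not depend on $n$ or $\kappa$. Each $W_j:\mathcal U\to\mathcal Z$ is of class $C^1$. Indeed, $Z\mapsto\vw$ is $C^1$ with values in $C_b^4(\R^3)$, and composition is $C^1$ from $C_b^4\times\mathcal Z$ to $\mathcal Z$, because $W^{2,q}$ is an algebra embedded in $C^1$.

\medskip\noindent\textbf{The approximate problem.} Fix $n$, and let $\kappa$ be smaller than all radii among the first $n$ modes. We look for $Z(t)\in\mathcal U$ and $a(t)\in\R^n$ such that
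\begin{equation}\label{ode}
\dot Z=\sum_{i\le n}a_iW_i(Z),\qquad \frac1n\dot a_j+\big(\ddot Z,W_j(Z)\big)_n=G_j(Z,a)\quad(j\le n).
\end{equation}
With $\vv:=\sum a_i\vw_i$, $\vs:=\sum a_i\vs_i$ and $\bphi_j:=\vw_j\circ\bfeta+\vs_j$, the force is
\[
G_j:=\int_{\Omega_F^{\bfeta_0}}\Big(\Big(\frac{\rho_{0,n}}J\Big)^\gamma\mathbb I-\bS(\nabla\vv)\circ X\Big):(\nabla\vw_j\circ X)\,J-\big\langle DE(\bfeta)+D_2R(\bfeta,\vv\circ\bfeta+\vs),\bphi_j\big\rangle .
\]
The initial conditions are $Z(0)=(\mathrm{id},\bfeta_0)$ and, at $t=0$,
\begin{equation}\label{init}
\frac1na_j+\big(\dot Z,W_j\big)_n=\int_\Omega\vm_{0,n}\cdot\vw_j+\int_{\Omega_S}\vv_0\cdot\bphi_j\quad(j\le n).
\end{equation}

\subsection{Discussion of the scheme}
System \eqref{ode} is d'Alembert's principle for velocities constrained to the span of the first $n$ modes. The modes (M1) will give the momentum equation, (M2) the compactness of the solid, and (M3) the compactness of the density. The only artificial term is $\dot a_j/n$. It makes the mass matrix $\frac1n\delta_{ij}+(W_i,W_j)_n$ invertible even if the modes are linearly dependent or are supported in vacuum.

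\subsection{Solving the approximate problem}
\begin{lem}\label{lem:ode}
Problem \eqref{ode}, \eqref{init} has a solution on $[0,T]$. Put $\rho:=(\rho_{0,n}/J)\circ X^{-1}$ and $\vu:=\vv+\vs\circ\bfeta^{-1}$, where the last term is extended by zero. Then:
\begin{enumerate}
\item $\bfeta(t)\in\Eq$, $\vu(t)\in H_0^1(\Omega)$ and $\vu\circ\bfeta=\partial_t\bfeta$. The density $\rho(t)\in C_c^\infty(\Omega_F^\bfeta(t))$ solves the continuity equation classically.
\item Inequality \eqref{energy} holds with $\pi=0$, with $|a(t)|^2/2n$ added on the left, and with $\rho_{0,n}^\gamma$ in place of $\rho_0^\gamma$.
\item Uniformly in $n$ and $\kappa$,
\begin{equation}\label{bounds}
\begin{gathered}
\sup_t\Big(\frac{|a|^2}n+E(\bfeta)+\|\bfeta\|_{W^{2,q}}+\|\partial_t\bfeta\|_{L^2}+\|\rho\|_{L^\gamma}+\|\sqrt\rho\,\vu\|_{L^2}\Big)\le C,\\
\int_0^T\|\partial_t\bfeta\|_{H^1}^2+\|\vu\|_{H^1(\Omega)}^2+\|D_2R(\bfeta,\partial_t\bfeta)\|_{(H^1)'}^2+\|\cF\|^2_{(W^{2,q})'}\le C .
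\end{gathered}
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Local existence.} Insert $\ddot Z=\sum\dot a_iW_i+\sum a_iDW_i(Z)\dot Z$ and invert the mass matrix. The second equation in \eqref{ode} becomes $\dot a=g(Z,a)$, and $g$ is continuous by (E3) and (R1). Condition \eqref{init} determines $a(0)$. Given a continuous curve $a$ close to $a(0)$ on a short interval, solve the first equation by Picard's theorem and form $a(0)+\int_0^tg(Z,a)$. This map is continuous, and its values are uniformly Lipschitz curves in $\R^n$. Schauder's theorem gives a local solution. We prove the three claims on its maximal interval.

\textbf{Claim 1.} $X$ is the flow of $\vv$, which is smooth in $x$ and compactly supported in $\Omega$. So $X(t)$ is a smooth diffeomorphism of $\overline\Omega$. Since $\vs=0$ on $\partial\Omega_S$, uniqueness of trajectories gives $\bfeta=X\circ\bfeta_0$ on $\partial\Omega_S$. The maps $\bfeta$ and $X\circ\bfeta_0$ therefore have the same degree at every point outside $\bfeta(\partial\Omega_S)$. Both have positive Jacobian, by (E2), so the degree counts preimages. Hence $\bfeta\in\Eq$ and $\Omega_F^\bfeta=X(\Omega_F^{\bfeta_0})$. Now $\vs\circ\bfeta^{-1}\in H_0^1(\bfeta(\Omega_S))$, and $\vu=\vv$ in the fluid. The claim follows.

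\textbf{Claim 2.} Multiply the second equation in \eqref{ode} by $a_j$ and sum. Since $\dot J=J\,(\Div\vv)\circ X$ and $\langle D_2R(\bfeta,\vb),\vb\rangle=2R(\bfeta,\vb)$, we get
\[
\frac d{dt}\Big(\frac{|a|^2}{2n}+\frac12(\dot Z,\dot Z)_n+\int_\Omega\frac{\rho^\gamma}{\gamma-1}+E(\bfeta)\Big)+\int_{\Omega_F^\bfeta}\bS(\nabla\vu):\nabla\vu+2R(\bfeta,\partial_t\bfeta)=0 .
\]
Here $(\dot Z,\dot Z)_n=\int\rho|\vu|^2+\int|\partial_t\bfeta|^2$. Next multiply \eqref{init} by $a_j(0)$, sum, and use the Cauchy--Schwarz inequality. This gives $|a|^2/n+(\dot Z,\dot Z)_n\le\int|\vm_0|^2/\rho_0+\int|\vv_0|^2$ at $t=0$.

\textbf{Claim 3.} By (R2), $R(\bfeta,\vb)\ge-\|\vb\|_{L^2}^2$. Gronwall's lemma and (E1) give the first line of \eqref{bounds}, and then (R2) bounds $\partial_t\bfeta$ in $L^2(0,T;H^1)$. In the solid, $(\nabla\vu)\circ\bfeta=\nabla\partial_t\bfeta\,(\nabla\bfeta)^{-1}$. In the fluid, the dissipation controls $\nabla\vu+\nabla\vu^\top$. So (E2) and Korn's inequality in $H_0^1(\Omega)$ bound $\vu$. A weakly continuous map is bounded on weakly compact sets, so homogeneity gives $\|D_2R(\bfeta,\vb)\|_{(H^1)'}\le C\|\vb\|_{H^1}$. Together with (E3) this bounds $\cF$.

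\textbf{Continuation.} By Claim 1, a mode (M3) has the form
\begin{equation}\label{M3}
\vw=K*f,\qquad f=\varphi\,b(\rho),
\end{equation}
with $b$ bounded. For fixed $n$ and $\kappa$, all spatial derivatives of $\vv$ are therefore bounded. Thus $J$ is bounded away from zero and $\dot Z$ is bounded in $\mathcal Z$. At the end of the maximal interval, $Z$ has a limit, which lies in $\mathcal U$ by (E1). Then $\dot a$ is bounded, so $a$ has a limit as well. Hence the solution reaches $T$.
\end{proof}

Write $D_t:=\partial_t+\vu\cdot\nabla$. Integrating \eqref{ode} over $I=[t_1,t_2]$ gives, for $j\le n$,
\begin{multline}\label{galerkin}
\Big[\frac{a_j}n+\int_\Omega\rho\vu\cdot\vw_j+\int_{\Omega_S}\partial_t\bfeta\cdot\bphi_j\Big]_{t_1}^{t_2}\\
=\int_I\Big(\int_{\Omega_F^\bfeta}\rho\vu\cdot D_t\vw_j+\big(\rho^\gamma\mathbb I-\bS(\nabla\vu)\big):\nabla\vw_j+\int_{\Omega_S}\partial_t\bfeta\cdot\partial_t\bphi_j-\langle\cF,\bphi_j\rangle\Big).
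\end{multline}
By \eqref{bounds}, the artificial term $a_j/n$ is $O(n^{-1/2})$.

\subsection{The choice of $\kappa$}
\begin{lem}\label{lem:kappa}
We have $\|\nabla\rho\|_{L^\infty(Q_T)}\le\Lambda_n$, where $\Lambda_n\geq1$ does not depend on $\kappa$.
\end{lem}
\begin{proof}
The constants here may depend on $n$ but not on $\kappa$. Put $\ell(t):=e+\|\nabla\rho(t)\|_\infty$. In \eqref{M3} we have $|f|\le C$ and $|\nabla f|\le C\ell$. Since $\Div\vw=(\omega_\kappa-\omega_r)*f$ and $|a|\le C$, it follows that $|\Div\vv|\le C$, $\rho\le C$ and $|\nabla\Div\vv|\le C\ell$.

Split the integral $\nabla\vw=K*\nabla f$ at radius $1/\ell$, and integrate by parts in the outer region. By \eqref{kernel}, the inner part is at most $C$ and the outer part at most $C\log\ell$. Hence $|\nabla\vv|\le C\log\ell$. Differentiating the continuity equation now gives
\[
|(\partial_t+\vv\cdot\nabla)\nabla\rho|\le C|\nabla\vv||\nabla\rho|+\rho|\nabla\Div\vv|\le C\ell\log\ell .
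\]
Thus $\ell(t)\le\ell(0)+C\int_0^t\ell\log\ell$, and so $\log\ell(t)\le e^{Ct}\log\ell(0)$.
\end{proof}

For each $n$ we fix an admissible $\kappa\le1/(n\Lambda_n)$ and denote the solution by $(\bfeta_n,\rho_n,\vu_n)$. For each fixed mode (M3), the function $f_n=\varphi\,b(\rho_n)$ then satisfies
\begin{equation}\label{resolved}
\|\omega_\kappa*f_n-f_n\|_{L^\infty}\le\kappa\|\nabla f_n\|_{L^\infty}\to0 .
\end{equation}

\section{The limit $n\to\infty$}\label{sec:limit}
We pass to subsequences without relabelling.

\subsection{Convergence of the domains and of the inertial terms}
By \eqref{bounds} and the Arzel\`a--Ascoli theorem,
\[
\vu_n\weak\vu\ \text{ in }L^2(0,T;H_0^1),\qquad \bfeta_n\weak\bfeta\ \text{ in }H^1(0,T;H^1),\qquad \bfeta_n\to\bfeta\ \text{ in }C([0,T];C^1(\R^3)),
\]
and $\bfeta_n(t)\weak\bfeta(t)$ in $W^{2,q}$ for every $t$. By (E2) and \eqref{CN}, $\bfeta(t)\in\Eq$. Let $\chi_n(t)$ and $\chi(t)$ be the indicator functions of $\bfeta_n(t,\Omega_S)$ and $\bfeta(t,\Omega_S)$. The left side of \eqref{CN} converges, so $\chi_n(t)\weak\chi(t)$. Since these are indicator functions, they converge strongly in every $L^s$ with $s<\infty$. Consequently
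\begin{equation}\label{outside}
\chi\rho_n=(\chi-\chi_n)\rho_n\to0\ \text{ in }L^1(\Omega)\text{ for every }t,\qquad (1-\chi_n)\nabla\vu_n\weak(1-\chi)\nabla\vu\ \text{ in }L^2(Q_T).
\end{equation}
For continuous $\mathbf h$ we have $\int_{Q_T}\chi_n\vu_n\cdot\mathbf h=\int_{Q_S}\partial_t\bfeta_n\cdot\mathbf h(t,\bfeta_n)\det\nabla\bfeta_n$. In the limit this gives $\vu\circ\bfeta=\partial_t\bfeta$.

Next we apply the Arzel\`a--Ascoli theorem to three equations in turn: the continuity equation, \eqref{galerkin} for the modes $\vs=\bphi$, and \eqref{galerkin} for the modes (M1). We obtain, weakly and uniformly in $t$,
\begin{equation}\label{Cw}
\rho_n\weak\rho\ \text{ in }L^\gamma,\qquad \partial_t\bfeta_n\weak\partial_t\bfeta\ \text{ in }L^2,\qquad \rho_n\vu_n\weak\vm\ \text{ in }L^{2\gamma/(\gamma+1)} .
\end{equation}
Each $T_k(\rho_n)$ converges in the same sense in $L^2$, because
\begin{equation}\label{Tk}
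\partial_tT_k(\rho_n)+\Div(T_k(\rho_n)\vu_n)=S_k(\rho_n)\Div\vu_n,\qquad S_k(z):=T_k(z)-zT_k'(z)=\frac{kz^2}{(k+z)^2}.
\end{equation}
As $\gamma>3/2$, all these exponents exceed $6/5$. So the convergences are strong in $L^2(0,T;(H^1)')$, and they can be multiplied by the weak convergences in $L^2(0,T;H^1)$. This shows that $\vm=\rho\vu$, that $\rho$ solves the continuity equation, and that
\begin{equation}\label{inertia}
\rho_n\vu_n\otimes\vu_n\weak\rho\vu\otimes\vu\ \text{ in }L^2(0,T;L^{6\gamma/(4\gamma+3)}),\qquad \partial_t\bfeta_n\to\partial_t\bfeta\ \text{ in }L^2(Q_S).
\end{equation}
It also identifies the limit of the flux in \eqref{Tk}. We may assume that $\partial_t\bfeta_n(t)\to\partial_t\bfeta(t)$ in $L^2$ for a.e.\ $t$.

\subsection{Convergence of the solid terms}
\begin{lem}\label{lem:solid}
\begin{enumerate}
\item If $\bphi_n\to\bphi$ in $L^\infty(0,T;H^1(\Omega_S))$, then
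\[
\langle D_2R(\bfeta_n,\partial_t\bfeta_n),\bphi_n\rangle\to\langle D_2R(\bfeta,\partial_t\bfeta),\bphi\rangle\quad\text{in }L^1(0,T).
\]
Moreover, $\int_0^tR(\bfeta,\partial_t\bfeta)\le\liminf\int_0^tR(\bfeta_n,\partial_t\bfeta_n)$ for every $t$.
\item For a.e.\ $t$, the sequence $\bfeta_n(t)$ satisfies $M_n(\psi)\to0$ for all $\psi\in C_c^\infty(\Omega_S;[0,1])$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Claim 1.} For a.e.\ $t$, every subsequence of $\partial_t\bfeta_n(t)$ that is bounded in $H^1$ converges weakly in $H^1$ to $\partial_t\bfeta(t)$. Let $\Delta_n(t)$ be the difference of the two pairings, and let $A_n:=\{t:\|\partial_t\bfeta_n(t)\|_{H^1}\le L\}$. By (R1), $\Delta_n1_{A_n}\to0$ a.e. The complement of $A_n$ has measure at most $C/L^2$, so $\Delta_n\to0$ in measure. Since $\Delta_n$ is bounded in $L^2(0,T)$, it tends to zero in $L^1$.

By (R2), a subsequence along which $R(\bfeta_n,\partial_t\bfeta_n)(t)$ is bounded is also bounded in $H^1$. So (R1) gives the inequality for $R$ at a.e.\ time. Fatou's lemma, applied to $R+\|\partial_t\bfeta_n\|_{L^2}^2\ge0$, integrates it.

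\textbf{Claim 2.} Let $\cF_n$ be the force belonging to $\bfeta_n$. The linear functionals
\[
\mathcal L_n(\bphi):=\Big[\int_{\Omega_S}\partial_t\bfeta_n\cdot\bphi\Big]_0^T-\int_{Q_S}\partial_t\bfeta_n\cdot\partial_t\bphi+\int_0^T\langle\cF_n,\bphi\rangle
\]
are uniformly bounded on $L^2(0,T;Y)\cap H^1(0,T;L^2)$. If the $j$th mode belongs to (M2) and $\tau\in C^1[0,T]$, then \eqref{galerkin} gives $\mathcal L_n(\tau\vs_j)=-\frac1n\int_0^T\tau\dot a_j=O(n^{-1/2})$.

The modes $\vs=\bphi$ thus show that $\mathcal L_n\to0$ on a dense subspace, hence at every element, in particular at $\psi\bfeta$. The modes $\vs=\psi\bfeta_n$ show that $\mathcal L_n(\psi\bfeta_n)\to0$. Therefore $\mathcal L_n(\psi(\bfeta_n-\bfeta))\to0$ for each $\psi$ in (M2). The inertial and viscous terms in this expression tend to zero by \eqref{inertia} and Claim 1. So does $\int_0^T\langle DE(\bfeta),\psi(\bfeta_n-\bfeta)\rangle$. Hence $\int_0^TM_n(\psi)\,dt\to0$.

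We have $|M_n(\psi)|\le C\|\psi\|_{C^2}$, and $\liminf M_n(\psi)\ge0$ at every $t$ by (E4). It follows that $M_n(\psi)\to0$ in $L^1(0,T)$. A diagonal subsequence converges a.e.\ for all $\psi$ in (M2), and then for all $\psi$ by density.
\end{proof}

\subsection{Convergence of the pressure}
Fix a mode (M3), so that $\vw_n=K*f_n$. Suppose that $\supp\vw_n(t)\subset\Omega_F^{\bfeta_n}(t)$ for $t\in I=[t_1,t_2]$ and large $n$. Then the solid terms drop out of \eqref{galerkin}, and
\begin{equation}\label{key}
\int_I\!\int_\Omega\rho_n^\gamma\Div\vw_n-\bS(\nabla\vu_n):\nabla\vw_n=\Big[\int_\Omega\rho_n\vu_n\cdot\vw_n\Big]_{t_1}^{t_2}-\int_I\!\int_\Omega\rho_n\vu_n\cdot D_t\vw_n+o(1).
\end{equation}
By \eqref{resolved}, $\Div\vw_n=f_n-\omega_r*f_n+o(1)$ uniformly. We omit the index $n$ in the estimates below. The continuity equation gives
\begin{equation}\label{Dtw}
\begin{gathered}
D_t\vw=K*(g_1+g_2)+\sum_i\big(u_i\,(\partial_iK*f)-\partial_iK*(u_if)\big),\\
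g_1:=b(\rho)\,\vu\cdot\nabla\varphi,\qquad g_2:=\varphi\,\big(b(\rho)-\rho b'(\rho)\big)\Div\vu .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:int}
Let $t_0\in[0,T]$ and $x_0\in\Omega\setminus\bfeta(t_0,N_\bfeta(t_0))$. Then $(t_0,x_0)$ has a neighbourhood $U$ in $[0,T]\times\Omega$ such that
\[
\sup_k\,\limsup_{n\to\infty}\int_U\rho_n^\gamma\,b_k(\rho_n)<\infty .
\]
In particular, $\rho_n^\gamma$ is equi-integrable on $U$.
\end{lem}
\begin{proof}
Take $\delta$ and $c$ from Lemma \ref{lem:cone}. Choose $r<\delta$ and a cut-off $\varphi$ which is supported in $B_\delta(x_0)$ and equals one near $x_0$. Let $b=b_k$. By that lemma, \eqref{key} applies on a neighbourhood $I$ of $t_0$ in $[0,T]$. The constants below do not depend on $k$ or $n$.

Put $p:=\gamma/\theta>3/2$ and $P:=p+1$, so that $1/p=2/3-1/\gamma$. Denote the space $L^{1/\alpha}(I;L^{1/\beta}(\Omega))$ by $[\alpha,\beta]$. By \eqref{bounds} and the embedding $H^1\subset L^6$, the momentum $\rho\vu$ is bounded in
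\begin{equation}\label{three}
\big[\tfrac12,\tfrac56-\tfrac1p\big],\qquad\big[0,\tfrac56-\tfrac1{2p}\big],\qquad\big[\tfrac12-\tfrac1P,\tfrac56-\tfrac1P\big].
\end{equation}
The third space interpolates between the first two, with weight $2/P$ on the second.

Since $b\le(1+z)^\theta$, the function $b(\rho)$ is bounded in $[0,\frac1p]$. The kernel $K$ is bounded in $L^s$ for every $s<3/2$. By Young's inequality, $K*g_1$ is therefore bounded in $[\frac12,\frac16+\frac1p]$. Likewise $\vw(t)$ is bounded in $L^{1/\beta}$ for $\beta=\frac16+\frac1{2p}$, because $\frac1p-\beta<\frac13$.

Let $H:=1+\|f\|_{L^P(I\times\Omega)}$. Since $|b-zb'|\le C(1+b)$, the norm of $g_2$ in $[\frac12+\frac1P,\frac12+\frac1P]$ is at most $CH$. As $P>2$, the Hardy--Littlewood--Sobolev inequality bounds $K*g_2$ by $CH$ in $[\frac12+\frac1P,\frac16+\frac1P]$. By \eqref{kernel} and H\"older's inequality, each term of the sum in \eqref{Dtw} obeys the same bound.

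These three bounds are dual to \eqref{three}, so the right side of \eqref{key} is at most $CH+o(1)$. The viscous term is at most $C\|f\|_{L^2(I\times\Omega)}\le CH$, and $\int_I\int\rho^\gamma\,\omega_r*f\le C$. Finally, $f^P\le b(\rho)^pf\le C(1+\rho^\gamma)f$. Altogether,
\[
\int_I\!\int_\Omega\rho^\gamma f\le CH+o(1)\le C\Big(1+\int_I\!\int_\Omega\rho^\gamma f\Big)^{1/P}+o(1),
\]
which is the asserted bound. It implies $\limsup_n\int_{U\cap\{\rho_n>k\}}\rho_n^\gamma\le C/b_k(k)$, and $b_k(k)\to\infty$.
\end{proof}

Let $\lambda_{t,x}$ be the Young measure generated by $\rho_n$, and write $\overline h:=\int h(z)\,d\lambda_{t,x}(z)$. For continuous $h$, we have $h(\rho_n)\weak\overline h$ in $L^1$ on every set where $h(\rho_n)$ is equi-integrable. For $h=T_k$ and $h=S_k$, let $\overline{h\Div\vu}$ be the weak $L^2$ limit of $h(\rho_n)\Div\vu_n$.

\begin{lem}\label{lem:flux}
With $\nu:=\zeta+\frac43\mu$, we have a.e.\ in $Q_T$
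\begin{equation}\label{flux}
\nu\big(\overline{T_k\Div\vu}-\overline{T_k}\Div\vu\big)=\overline{z^\gamma T_k}-\overline{z^\gamma}\ \overline{T_k}=\frac12\iint(y^\gamma-z^\gamma)\big(T_k(y)-T_k(z)\big)\,d\lambda(y)\,d\lambda(z)\ge0 .
\end{equation}
\end{lem}
\begin{proof}
Only the first equality needs proof. Outside $Q_F$ both sides vanish by \eqref{outside}. So let $I\times\supp\varphi\subset Q_F$, and take $b=T_k$, $c=0$ and $r$ small. Then \eqref{key} applies. Since $\vw$ is a gradient, $\int\bS(\nabla\vu):\nabla\vw=\nu\int\Div\vu\Div\vw$.

The constants may now depend on $k$ and $\varphi$, but not on $r$ or $n$. Choose $\sigma\in(0,1)$ with $\sigma\le3/p$, and put $1/s:=1/6+\sigma/3$. Interpolation between $L^2$ and $L^6$ gives $\|\vu-\vu(\cdot-h)\|_{L^s}\le C|h|^\sigma\|\vu\|_{H^1}$. The sum in \eqref{Dtw} equals
\[
\sum_i\int_{B_r}\partial_iK(h)\,\big(u_i(x)-u_i(x-h)\big)f(x-h)\,dh,
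\]
with $f$ bounded and $|\nabla K(h)|\le C|h|^{-3}$. Also $\|g_1+g_2\|_{L^2}\le C\|\vu\|_{H^1}$ and $\|K\|_{L^{3/(2+\sigma)}}\le Cr^\sigma$. The inequalities of Minkowski and Young give
\[
\|D_t\vw\|_{L^s}\le Cr^\sigma\|\vu\|_{H^1},\qquad\|\vw\|_{L^\infty}\le Cr .
\]
By \eqref{key} and \eqref{three}, it follows that
\[
\limsup_{n\to\infty}\Big|\int_I\!\int_\Omega(\rho_n^\gamma-\nu\Div\vu_n)(f_n-\omega_r*f_n)\Big|\le Cr^\sigma .
\]
Here $\rho_n^\gamma$ is equi-integrable by Lemma \ref{lem:int}, and $\omega_r*f_n\to\omega_r*(\varphi\overline{T_k})$ uniformly. Let $n\to\infty$ and then, by dominated convergence, $r\to0$. The result is the first equality in \eqref{flux}, integrated against $1_I\varphi$. Since $I$ and $\varphi$ were arbitrary, it holds a.e.
\end{proof}

The next argument is Feireisl's \cite{F01}. It uses the following consequence of the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}. Let $f$ and $f_0$ be bounded, $\vu\in L^2(0,T;H^1(\R^3))$ and $g\in L^1$. Suppose that $\partial_tf+\Div(f\vu)=g$ weakly, with initial value $f_0$. Then for $\beta\in C^1$,
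\begin{equation}\label{DL}
\partial_t\beta(f)+\Div(\beta(f)\vu)+\big(f\beta'(f)-\beta(f)\big)\Div\vu=\beta'(f)\,g
\end{equation}
weakly, with initial value $\beta(f_0)$. The initial values are included by setting $(f,\vu,g)=(f_0,0,0)$ for $t<0$.

\begin{lem}\label{lem:strong}
The limit satisfies \eqref{ren}, and $\rho_n\to\rho$ in measure on $Q_T$.
\end{lem}
\begin{proof}
\textbf{Step 1: the variance is integrable.} Let $V_k:=\frac12\iint|T_k(y)-T_k(z)|^2d\lambda\,d\lambda$ be the variance of $T_k$. Since $0\le T_k'\le1$, the integrand in \eqref{flux} is at least $|T_k(y)-T_k(z)|^{\gamma+1}\ge|T_k(y)-T_k(z)|^2-1$. Hence
\[
\int_{Q_T}V_k\le C+\nu\lim_{n\to\infty}\int_{Q_T}\big(T_k(\rho_n)-\overline{T_k}\big)\Div\vu_n\le C+C\Big(\int_{Q_T}V_k\Big)^{1/2}.
\]
By Fatou's lemma, $V:=\int|z-\rho|^2d\lambda$ belongs to $L^1(Q_T)$. Note that $V_k\le V$, that $|\overline{T_k}-T_k(\rho)|\le\sqrt V$, and that $\overline{T_k}\uparrow\rho$.

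\textbf{Step 2: renormalization.} By \eqref{Tk}, we may apply \eqref{DL} with $f=\overline{T_k}$, $f_0=T_k(\rho_0)$ and $g=\overline{S_k\Div\vu}$. Suppose that $\beta'=0$ on $[L,\infty)$. The Cauchy--Schwarz inequality, applied before the weak limit, gives
\[
\|\beta'(f)g\|_{L^1}\le C\Big(\int_{Q_T}1_{\{\overline{T_k}\le L\}}\,\overline{S_k^2}\Big)^{1/2}.
\]
Since $0\le S_k\le T_k\le z$, the integrand is at most $L^2+V$. It tends to zero a.e., because $S_k\to0$ and $\overline{z^2}=\rho^2+V<\infty$. Letting $k\to\infty$, we obtain \eqref{DL} for $f=\rho$ and $g=0$.

Adding multiples of the continuity equation gives \eqref{ren} for $b\in C_c(0,\infty)$. General $b$ follow by dominated convergence, since $|zB(z)|\le|B(1)|z+\|b\|_\infty|z-1|$.

\textbf{Step 3: no oscillations.} The choice $b=T_k$ corresponds to $zB(z)=L_k(z):=z\log T_k(z)$. This function is convex and increases to $z\log z$ as $k\to\infty$. Use \eqref{ren} for $\rho_n$ and for $\rho$, with test functions that are constant in $x$ on $\Omega$. Subtract, let $n\to\infty$ and use \eqref{flux}. For a.e.\ $t$ we get
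\[
\int_\Omega\big(\overline{L_k}-L_k(\rho)\big)(t)=\int_0^t\!\!\int_\Omega T_k(\rho)\Div\vu-\overline{T_k\Div\vu}\le\int_{Q_T}|T_k(\rho)-\overline{T_k}|\,|\Div\vu| .
\]
The right side tends to zero by Step 1 and dominated convergence. The integrand on the left is nonnegative, so Fatou's lemma gives $\overline{z\log z}=\rho\log\rho$ a.e. By strict convexity, $\lambda_{t,x}$ is a Dirac mass. This is convergence in measure.
\end{proof}

\subsection{Limit in the momentum equation and in the energy inequality}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho^\gamma+\pi$ be the weak-$*$ limit of $\rho_n^\gamma$ in $L^\infty_{w^*}(0,T;\mathcal M(\Omega))$. By Lemma \ref{lem:strong} and Fatou's lemma, $\pi\ge0$. On each set $U$ from Lemma \ref{lem:int}, Fatou's lemma gives $\rho\in L^{\gamma+\theta}(U)$, and Vitali's theorem gives $\rho_n^\gamma\to\rho^\gamma$ in $L^1(U)$. So for a.e.\ $t$, $\pi(t)$ is carried by $\bfeta(t,N_\bfeta(t))$. By Lemma \ref{lem:flat}, this set meets the closure of the fluid domain only within $\bfeta(t,\partial N_\bfeta(t))$.

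Now pass to the limit in \eqref{galerkin} for a mode (M1), with $t_1=0$. We use \eqref{init}, \eqref{outside}, \eqref{Cw}, \eqref{inertia} and Lemma \ref{lem:solid}. The elastic term converges by (E4) and dominated convergence. For every $t$ we obtain
\begin{equation}\label{limit}
\int_\Omega(\rho\vu)(t)\cdot\bxi+\int_{\Omega_S}\partial_t\bfeta(t)\cdot\bxi(\bfeta(t))=\int_\Omega\vm_0\cdot\bxi+\int_{\Omega_S}\vv_0\cdot\bxi(\bfeta_0)+\int_0^t\langle\mathcal H,\bxi\rangle,
\end{equation}
where
\begin{multline*}
\langle\mathcal H,\bxi\rangle:=\int_{\Omega_F^\bfeta}\big(\rho\vu\otimes\vu+\rho^\gamma\mathbb I-\bS(\nabla\vu)\big):\nabla\bxi+\int_\Omega\Div\bxi\,d\pi\\
+\int_{\Omega_S}\partial_t\bfeta\otimes\partial_t\bfeta:\nabla\bxi(\bfeta)-\langle\cF,\bxi\circ\bfeta\rangle .
\end{multline*}
Since $\mathcal H\in L^2(0,T;(W_0^{2,q}(\Omega))')$, identity \eqref{limit} extends to all $\bxi\in W_0^{2,q}(\Omega)$. It gives \eqref{mom} for test functions $\tau(t)\bxi(x)$, and then for all test functions by density.

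It remains to prove \eqref{energy}. Let $\mathcal E_0$ be its right side. Let $\mathcal A(t)$ be its left side without the two terms containing $1/(\gamma-1)$. Every term of $\mathcal A(t)$ is lower semicontinuous along our sequence, for every $t$. This follows from \eqref{Cw} and the convexity of $|\vm|^2/\rho$, together with (E1), \eqref{outside} and Lemma \ref{lem:solid}. Lemma \ref{lem:ode} therefore gives
\[
\limsup_{n\to\infty}\int_\Omega\rho_n^\gamma(t)\le(\gamma-1)\big(\mathcal E_0-\mathcal A(t)\big)\qquad\text{for every }t.
\]
Integrating over arbitrary time intervals, we get \eqref{energy} for a.e.\ $t$. By \eqref{Cw}, we also get it for every $t$ with the term $\pi$ omitted. We set $\pi(t)=0$ at all exceptional times, which completes the proof.
\end{proof}

\section{The defect measure in the interior of the contact set}\label{sec:flat}
\begin{proof}[Proof of Theorem \ref{second}]
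Under (E4$^+$), strong convergence for a.e.\ $t$ follows from Claim 2 of Lemma \ref{lem:solid}. Given strong convergence, (E3) allows us to pass to the limit in \eqref{galerkin} for the modes $\vs=\bphi$:
\begin{equation}\label{solidonly}
\Big[\int_{\Omega_S}\partial_t\bfeta\cdot\bphi\Big]_{t_0}^t=-\int_{t_0}^t\langle\cF,\bphi\rangle\qquad\text{for all }\bphi\in Y\text{ and }t_0,t\in[0,T].
\end{equation}

For a rational ball $O\subset\Omega$, let $A_O:=\{t:O\subset\bfeta(t,\overline{\Omega_S})\}$. Almost every $t_0$ is a Lebesgue point of $\mathcal H$, of $\cF$ and of $\partial_t\bfeta\in L^2(0,T;L^2)$, and is not an isolated point of any $A_O$. Fix such a $t_0$ and a ball $O$ with $t_0\in A_O$. Let $\bxi\in W_0^{2,q}(O)$ vanish on $\bfeta(t_0,\partial\Omega_S)$, so that $\bphi:=\bxi\circ\bfeta(t_0)\in Y$.

For $t\in A_O$ there is no fluid in $O$. So \eqref{limit} and \eqref{solidonly} give
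\[
\int_{\Omega_S}\partial_t\bfeta(t)\cdot\big(\bxi(\bfeta(t))-\bxi(\bfeta(t_0))\big)=\int_{t_0}^t\langle\mathcal H,\bxi\rangle+\langle\cF,\bphi\rangle .
\]
Divide by $t-t_0$ and let $t\to t_0$ within $A_O$. On the left, the first factor converges weakly in $L^2$, and the difference quotient converges strongly to $\nabla\bxi(\bfeta)\,\partial_t\bfeta$ at $t_0$. All terms cancel except one, and we get
\begin{equation}\label{cancel}
\int_\Omega\Div\bxi\,d\pi(t_0)=0 .
\end{equation}

Since $\alpha>1-1/q$, we may take $d\in W^{2,q}$. Indeed, let $d$ be the Whitney extension of the $C^{1,\alpha}$ jet on $\partial\Omega_S$ with value zero and gradient equal to the outer normal. It is of class $C^{1,\alpha}$ and smooth off $\partial\Omega_S$, with $|\nabla^2d|\le C\dist(\cdot,\partial\Omega_S)^{\alpha-1}$ nearby \cite[Chapter VI, \S2]{Stein}. This bound is in $L^q$.

Let $x_0\in\bfeta(t_0,N_\bfeta(t_0))\setminus\bfeta(t_0,\partial N_\bfeta(t_0))$. By Lemma \ref{lem:flat} there is a small rational ball $O\ni x_0$ with $t_0\in A_O$, in which $\bfeta(t_0,\partial\Omega_S)=\{D=0\}$. Here $D\in W^{2,q}(O)$, and we may assume that $e\cdot\nabla D>0$ on $O$ for $e:=\nabla D(x_0)$. Take $\bxi=\psi De$ with $0\le\psi\in C_c^\infty(O)$. In $O$ the measure $\pi(t_0)$ is carried by $\{D=0\}$, and there $\Div\bxi=\psi\,e\cdot\nabla D$. By \eqref{cancel}, $\pi(t_0)$ vanishes on $O$. We again set $\pi(t)=0$ at the exceptional times, and the theorem follows.
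\end{proof}

\end{document}
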